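\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{{|\!|\!|}#1{|\!|\!|}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\large\bfseries The Optimal Quotient Norm for Matrices with Finite-Variance Entries\\ and its Application to Noise-Blind Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $m\times N$ matrix with i.i.d.\ symmetric entries of unit variance, where $N\ge Cm$. We determine, up to constant factors in the scale and in $N$, the smallest symmetric norm relative to which $A$ typically has the $\ell_1$-quotient property. Equivalently, we find the largest body invariant under permutations and sign changes that typically lies in the absolute convex hull of the columns. The constants depend on the distribution only through its first absolute moment. This body can be much larger than the floating body, which gave the best inclusion known so far. As an application we obtain recovery guarantees for noise-blind $\ell_1$-minimization that need only two moments and have an optimal noise term.
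\end{abstract}

\section{Introduction}

\subsection{Random polytopes}
Let $A$ be an $m\times N$ matrix whose entries are independent copies of a random variable $\xi$, where
\begin{equation}\label{eq:ass}
\xi\text{ is symmetric},\qquad \E\xi^2=1,\qquad \E|\xi|\ge\kappa>0 .
\end{equation}
Every symmetric distribution of unit variance satisfies this for some $\kappa$. We ask which deterministic bodies lie in $AB_1^N$, the absolute convex hull of the columns of $A$.

The Gaussian case goes back to Gluskin \cite{Glu}, and the sub-Gaussian case to Litvak, Pajor, Rudelson and Tomczak-Jaegermann \cite{LPRT}. Krahmer, K\"ummerle and Rauhut \cite{KKR} allowed heavy tails. They proved part (b) below, and part (a) under a growth condition on $\log m$ moments. Gu\'edon, Litvak and Tatarko \cite{GLT} removed that condition.

\begin{theorem}[\cite{KKR,GLT}]\label{thm:KKR}
Let $N\ge Cm$. Each of the following holds with probability at least $1-e^{-cm}$.
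\begin{enumerate}
\item[(a)] $AB_1^N\supset c\,(B_\infty^m\cap\sqrt{\log(eN/m)}\,B_2^m)$.
\item[(b)] $AB_1^N\supset c\sqrt{\log(eN/m)}\,B_2^m$, if $|\xi|$ stochastically dominates $|\sigma g|$ for a standard normal $g$. Here the constants also depend on $\sigma>0$.
\end{enumerate}
\end{theorem}

These bodies are instances of a general construction. For a random vector $X$ in $\R^m$ put
\[
F_\alpha=\{v:\ \Pro(\ip{X,w}\ge\ip{v,w})\ge\alpha\ \text{ for all }w\}.
\]
We call this the floating body; it is also known as a Tukey depth region. Gu\'edon, Krahmer, K\"ummerle, Mendelson and Rauhut \cite{GKKMR} showed that random polytopes contain such bodies under weak assumptions. Hayakawa, Lyons and Oberhauser removed the assumptions and reached the level $m/N$.

\begin{theorem}[\cite{HLO}]\label{thm:HLO}
If $N>12m$ and the columns of $A$ are independent copies of a symmetric random vector $X$, then $AB_1^N\supset\frac12F_{12m/N}$ with probability at least $1-e^{-5m}$.
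\end{theorem}

This leaves open whether the floating body is the largest body that a typical polytope contains. We show that it is not, and we identify the largest one. For entries of infinite variance, which we do not treat, Han \cite{Han} has obtained bounds on the inradius from the least singular value.

\subsection{The quotient property in compressive sensing}
Given data $y=Ax+v$ with an approximately sparse $x\in\R^N$ and unknown noise $v\in\R^m$, the noise-blind decoder $\Delta_1(y)$ is any minimizer of $\|z\|_1$ subject to $Az=y$. Wojtaszczyk \cite{Woj} showed that its error is controlled by a null space property together with an inclusion of the above kind; see also \cite[Chapter 11]{FR}. The body in the inclusion is the unit ball of the norm in which the noise is measured, so a larger body gives a better guarantee. The guarantees of \cite{KKR} use $\log N$ moments, because they rely on the null space property proved in \cite{LM,DLR}.

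\subsection{Outline and contribution of this paper}
Definition \ref{def:norm} associates a norm with the distribution of $\xi$. Theorem \ref{thm:main} shows that $A$ has the quotient property relative to this norm, and relative to no essentially smaller symmetric norm. For Student-$t$ entries with $q$ degrees of freedom, the resulting body exceeds the floating body in the coordinate directions by a factor of up to $(m/\log m)^{1/q}$. Theorem \ref{thm:cs} gives the application to sparse recovery. Our failure probability is polynomial in $m$. This loss cannot be avoided entirely, since an inclusion with failure probability $e^{-m}$ cannot go beyond the floating body (Remark \ref{rem:scope}).

The gain comes from columns with one unusually large entry. A convex combination of such columns is a sparse vector plus a remainder, and it is useful if the remainder lies in the polytope. We show that this happens once the weights are spread over about $s$ columns, for an explicit $s$. Conversely, vectors in the kernel of $A$ are always spread this much, which yields optimality. The proofs are in Section \ref{sec:proofs}.

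Several ingredients are borrowed. The $\varepsilon$-net theorem was applied to random polytopes by Nasz\'odi \cite{Nas}, and VC arguments appear in \cite{GKKMR}. Columns with one large entry drive the counterexample in \cite{LM}. Rows without large entries are used in \cite{Han} to bound the least singular value from above. We also use the small-ball method \cite{KM,LM,DLR} and the method of conditional expectations \cite{AS}.

\subsection{Notation}
The letters $c,C$ denote positive constants that depend only on $\kappa$ unless stated otherwise. They may change from line to line. We assume $m\ge4$. The columns of $A$ are $X_1,\dots,X_N$, and $X=(\xi_1,\dots,\xi_m)$ is a further copy. A norm or body is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. We write $w^*$ for the decreasing rearrangement of $(|w_j|)$, $w_J$ for the restriction of $w$ to $J$, and $\|\cdot\|_K$ for the norm with unit ball $K$. Further,
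\begin{gather*}
[y]_\tau=\sign(y)\min\{|y|,\tau\},\qquad \ell_k=\log(em/k),\\
T(u)=\inf\{t\ge0:\Pro(|\xi|>t)\le u\},\qquad
\sigma_r(x)_1=\min\{\|x-z\|_1: z\text{ is $r$-sparse}\}.
\end{gather*}
Note that $k\ell_k$ increases from $\log(em)$ to $m$ as $k$ runs from $1$ to $m$.

\section{Main results}

\begin{definition}\label{def:norm}
For a real number $n\ge Cm$ put $p=\log(n/m)$ and $\tau_k=T(\ell_k/n)$, so that $\tau_1\le\dots\le\tau_m$. Let
\[
Y=([\xi_1]_{\tau_1},\dots,[\xi_m]_{\tau_m}),\qquad S_k=\sum_{j\le k}[\xi_j]_{\tau_k},\qquad
s_n=\max\Big\{1,\ \max_{k\le m}\frac{k^2}{\|S_k\|_{L_p}^2}\Big\}.
\]
Define norms on $\R^m$ by
\begin{align*}
H_n(w)&=\inf_{t\ge0}\Big\{t+\sqrt{n/s_n}\,\big\|(|\ip{Y,w}|-t)_+\big\|_{L_2}\Big\},\\
\tn{v}_n&=\max_{\pi}\ \sup\Big\{\sum_jv_{\pi(j)}w_j:\ H_n(w)\le1\Big\},
\end{align*}
where $\pi$ runs over all permutations. Let $\mathcal K_n$ be the unit ball of $\tn{\cdot}_n$.
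\end{definition}

The function $H_n$ is the norm of $\ip{Y,w}$ in a weighted sum of $L_\infty$ and $L_2$. By duality, $v\in\mathcal K_n$ if and only if every permutation of $v$ has the form $\E[fY]$ with $\|f\|_{L_1}\le1$ and $\|f\|_{L_2}\le\sqrt{n/s_n}$. The level $\tau_k$ is roughly the $k$-th smallest of the row maxima of an $m\times n$ matrix.

\subsection{Quotient properties and polytope geometry}
We say that $A$ has the \emph{$\ell_1$-quotient property} relative to $\|\cdot\|$ if every $v\in\R^m$ equals $A\lambda$ for some $\lambda$ with $\|\lambda\|_1\le\|v\|$. The normalizing factors of \cite{KKR} are thus absorbed into the norm.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass}. There are $C_0,C_1,D\ge1$, depending only on $\kappa$, such that the following holds for all $n\ge C_0m$.
\begin{enumerate}
\item[(a)] If $N\ge C_1n$, then with probability at least $1-m^{-10}$ the matrix $A$ has the $\ell_1$-quotient property relative to $D\tn{\cdot}_n$.
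\item[(b)] Let $N\le n/200$. If $A$ has the $\ell_1$-quotient property relative to a fixed symmetric norm $\|\cdot\|$ with probability at least $1/2$, then $\|v\|\ge D^{-1}\tn{v}_n$ for all $v$.
\end{enumerate}
\end{theorem}

For given $N\ge C_0C_1m$ we apply the two parts with $n_-=N/C_1$ and $n_+=200N$. In geometric terms they read as follows.

\begin{corollary}\label{cor:geom}
With probability at least $1-m^{-10}$ we have $AB_1^N\supset D^{-1}\mathcal K_{n_-}$. Every fixed symmetric convex body that lies in $AB_1^N$ with probability at least $1/2$ is contained in $D\mathcal K_{n_+}$. In particular, every median of the inradius of $AB_1^N$ lies between
\[
D^{-1}\min_{\|w\|_2=1}H_{n_-}(w)\qquad\text{and}\qquad D\min_{\|w\|_2=1}H_{n_+}(w).
\]
\end{corollary}

So the bodies of Theorems \ref{thm:KKR} and \ref{thm:HLO} are contained in ours, up to constants. The last assertion also characterizes, up to constants, when the Euclidean inclusion of Theorem \ref{thm:KKR}(b) typically holds.

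\begin{remark}\label{rem:scope}\leavevmode
\begin{enumerate}
\item Suppose that $T(u/2)\le LT(u)$ for $0<u<\kappa^2/4$, as for Gaussian, Rademacher, Weibull and Student-$t$ entries. Then $\mathcal K_{n_+}\subset C(\kappa,L)\mathcal K_{n_-}$, so the two bounds involve the same body. This is proved in Section \ref{sec:ex}.
\item Suppose that $v\in AB_1^N$ with probability at least $1-e^{-m}$. Then for each $w$ the number $\beta=\Pro(|\ip{X,w}|\ge|\ip{v,w}|)$ satisfies $(1-\beta)^N\le e^{-m}$. Hence $\beta\ge m/(2N)$ and $v\in F_{m/(4N)}$. At this confidence level Theorem \ref{thm:HLO} is therefore already optimal.
\item The constants cannot all be independent of $\kappa$. Let $|\xi|=\sqrt m$ with probability $1/m$ and $\xi=0$ otherwise, and let $N=\lceil10m\log m\rceil$. With high probability each $\sqrt m\,e_j$ is a column up to sign. But for $n$ a constant multiple of $N$ we have $\|S_m\|_{L_p}\le Cp\sqrt m$, so $H_n(e_1)\le\sqrt{n/s_n}\le C\sqrt{\log m}\,\log\log m$. Thus (b) would fail.
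\end{enumerate}
\end{remark}

\subsection{Robustness of noise-blind compressed sensing}

\begin{theorem}\label{thm:cs}
Assume \eqref{eq:ass}, let $N\ge C_0C_1m$, and put $s=s_{n_+}$. With probability at least $1-m^{-10}-e^{-cs}$, the following bounds hold for all $x\in\R^N$, $v\in\R^m$ and $r\le cs$:
\begin{align*}
\|x-\Delta_1(Ax+v)\|_1&\le4\sigma_r(x)_1+C\tn{v}_{n_-},\\
\|x-\Delta_1(Ax+v)\|_2&\le Cs^{-1/2}\big(\sigma_r(x)_1+\tn{v}_{n_-}\big).
\end{align*}
\end{theorem}

For $x=0$ the first bound is the quotient property itself. Its noise term is therefore optimal in the sense of Theorem \ref{thm:main}(b).

\begin{example}\label{ex}
The following claims are verified in Section \ref{sec:ex}. Constants may depend on $q$ and on the tail bounds.
\begin{enumerate}
\item[(i)] If $\Pro(|\xi|>t)\le Ct^{-q}$ for some $q>2$, then
\begin{equation}\label{eq:sq}
s_n\ge c\max\big\{1,\ \min\{m/\log(n/m),\ m^2n^{-2/q}\}\big\}.
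\end{equation}
So for $N\le m^{q/2}$, Theorem \ref{thm:cs} reaches the optimal sparsity $cm/\log(eN/m)$ with $q$ moments in place of $\log N$.
\item[(ii)] For normalized Student-$t$ entries with $q>2$ degrees of freedom, \eqref{eq:sq} is sharp, and the largest $t$ with $te_1\in\mathcal K_n$ has order
\[
\big(n/\max\{s_n,\log m\}\big)^{1/q}.
\]
For $F_{m/n}$ it is at most $C(n/m)^{1/q}$. The ratio is at least $c\min\{\log(n/m),m/\log m\}^{1/q}$, and at least $c(m/\log m)^{1/q}$ when $n\ge m^q$.
\item[(iii)] The gain can also affect the inradius. Let $m$ be large and $N=m^2$. Before normalization, let $|\xi|=\sqrt m$ with probability $m^{-3/2}$ and $|\xi|=1$ otherwise. Then $F_{m/N}\subset B_\infty^m$, whereas $AB_1^N\supset c\sqrt{\log m}\,B_2^m$ with high probability.
\end{enumerate}
\end{example}

\section{Proof of the quotient property, its optimality, and robust recovery}\label{sec:proofs}
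We fix $n$, omit it from the notation, and put $\theta=s^{-1/2}\le1$. By the choice of $C_0$, we may assume that $p$ exceeds any given constant depending on $\kappa$.

\subsection{Preliminary lemmas}
We represent each entry as $\epsilon\,T(U)$, with an independent random sign $\epsilon$ and $U$ uniform on $(0,1)$. We have $T(u)>t$ if and only if $\Pro(|\xi|>t)>u$. Also
\[
\Pro(|\xi|>T(u))\le u\le\Pro(|\xi|\ge T(u)),\qquad T(u)\le u^{-1/2}.
\]
The Paley--Zygmund and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:sb}
\Pro(|\xi|>\kappa/2)\ge\kappa^2/4,\qquad \E|\xi|\one_{\{U\ge u\}}\ge\kappa/2\quad\text{for }u\le\kappa^2/4 .
\end{equation}

Let $V$ be a sum of independent symmetric variables. We use two standard facts \cite[Chapters 2 and 4]{LT}. By \emph{L\'evy's inequalities}, the largest summand and the largest partial sum each exceed $t$ in modulus with probability at most $2\Pro(|V|>t)$. By the \emph{contraction principle}, decreasing the moduli of the summands does not increase $\E f(V)$ for convex $f$, and at most doubles $\Pro(|V|>t)$. In particular, $H(w)$ is a nondecreasing function of the $|w_j|$.

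If the summands are bounded by $\tau$, we also have the Hoffmann-J{\o}rgensen bound
\begin{equation}\label{eq:HJ}
\Pro\big(|V|\ge r(t+\tau)\big)\le\big(4\,\Pro(|V|>t)\big)^r,\qquad r=1,2,\dots
\end{equation}
To see this, restart the sum whenever it has moved by more than $t$. Each such move is at most $t+\tau$, and a further one occurs with conditional probability at most $4\Pro(|V|>t)$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(i)] We have $cne^{-3p}\le s\le Cm$. If $s=k^2/\|S_k\|_{L_p}^2$, then $s\le Ck$.
\item[(ii)] Let $R\ge1$ and $N\le n$, and let $Z_1,\dots,Z_N$ be independent copies of $Z$. Then
\[
\E\sup_{\|\lambda\|_1\le1,\ \|\lambda\|_2\le R\theta}\ \sum_i\lambda_iZ_i\ \le\ \inf_{t\ge0}\Big\{t+R\sqrt{n/s}\,\|(|Z|-t)_+\|_{L_2}\Big\}\ \le\ C\sqrt R\,\|Z\|_{L_p}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:sb}, $\|S_k\|_{L_p}\ge\|S_k\|_{L_2}\ge\kappa\sqrt k/2$. Bernstein's inequality gives $\|S_m\|_{L_p}\le C(\sqrt{pm}+p\tau_m)\le Cp\sqrt n$, so $n/s\le Cp^2e^{2p}$. This proves (i).

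The supremum in (ii) is at most $t+R\theta(\sum_i(|Z_i|-t)_+^2)^{1/2}$, which gives the first inequality. For the second, take $t=e^3\sqrt R\|Z\|_{L_p}$. Then $\|(|Z|-t)_+\|_{L_2}\le t(\|Z\|_{L_p}/t)^{p/2}\le te^{-3p/2}/R$, and (i) applies.
\end{proof}

Until the end of Section \ref{sec:a}, assume $N\ge C_1n$. Split the columns into two halves of sizes $N_1,N_2\ge C_1n/3$. Let $K$ be the absolute convex hull of the first half, and let $K^\circ$ be its polar. Put $\alpha=e^{-p/2}$.

\begin{lemma}\label{lem:net}
With probability at least $1-e^{-10m}$, every $w\in K^\circ$ satisfies
\begin{equation}\label{eq:net}
\sum_l\Pro(|w_l\xi|>1)\le4\alpha,\qquad \sum_l\log\E\cosh\Big(\frac p{16}[w_l\xi]_1\Big)\le p .
\end{equation}
On this event, $\|w\|_2\le C$ for $w\in K^\circ$, and for all $v$,
\begin{equation}\label{eq:clip}
\|v\|_K\le C\big(\|v\|_\infty+\|v\|_2/\sqrt p\big)\le2C\|v\|_2 .
\end{equation}
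\end{lemma}
\begin{proof}
The $\varepsilon$-net theorem \cite{BEHW} states the following for a class of VC dimension $d$. An i.i.d.\ sample of size $C\varepsilon^{-1}(d\log(2/\varepsilon)+\log(2/\delta))$ meets every member of measure greater than $\varepsilon$, with probability at least $1-\delta$. Apply it to open half-spaces, with $d=m+1$, $\varepsilon=\alpha/2$ and $\delta=e^{-10m}$. This is possible since $N_1\ge me^p$. We obtain $\Pro(|\ip{X,w}|>1)\le\alpha$ for all $w\in K^\circ$.

L\'evy's inequality gives $\Pro(\max_l|w_l\xi_l|>1)\le2\alpha$, and the first bound in \eqref{eq:net} follows by independence. Let $V=\sum_l[w_l\xi_l]_1$. Contraction and \eqref{eq:HJ} give $\Pro(|V|\ge2r)\le(8\alpha)^r\le e^{-pr/4}$. Hence
\[
\E e^{pV/16}\le\sum_{r\ge0}e^{p(r+1)/8-pr/4}\le e^p,
\]
which is the second bound.

Together with \eqref{eq:sb}, the first bound yields $|w_l|\le2/\kappa$. By concavity of the logarithm, the second then yields $\frac{\kappa^2}4\sum_l\log\cosh(p\kappa w_l/32)\le p$. Thus $\sum_l\min\{p^2w_l^2,p|w_l|\}\le Cp$. So $w$ is the sum of a vector of $\ell_2$-norm at most $C/\sqrt p$ and a vector of $\ell_1$-norm at most $C$. Duality gives \eqref{eq:clip}.
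\end{proof}

Call a row index $l$ \emph{$(u,\nu)$-good} if there is $y\in K$ with $y_l\ge T(u)$ and $\|y-y_le_l\|_2\le2\sqrt{m/\nu}$.

\begin{lemma}\label{lem:rows}
Let $j\le m$ and $\nu$ be positive integers with $ju\le1/2$ and $N_1u\ge300\nu\ell_j$. With probability at least $1-2(em)^{-17}$, fewer than $j$ rows fail to be $(u,\nu)$-good.
\end{lemma}
\begin{proof}
Fix a set $I$ of $j$ rows. A column has \emph{type} $l\in I$ if $l$ is the only index in $I$ with $U_l<u$. Each type has probability at least $u/2$. Except with probability $e^{-N_1ju/16}$, at least $N_1ju/4$ columns have a type. From these we can form at least $N_1ju/(4\nu)-j\ge N_1ju/(8\nu)$ disjoint $\nu$-tuples, each consisting of columns of one type.

For a tuple of type $l$, change the signs of its columns so that their $l$-th entries are nonnegative, and let $y$ be their average. Then $y_l\ge T(u)$. Given the types, $\E\|y-y_le_l\|_2^2\le m/\nu$. So each tuple independently shows that its type is good with probability at least $3/4$. Consequently $I$ contains no good row with probability at most $2e^{-N_1ju/(16\nu)}\le2e^{-18j\ell_j}$. There are at most $e^{j\ell_j}$ sets $I$, and $j\ell_j\ge\log(em)$.
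\end{proof}

Fix a first half for which \eqref{eq:clip} holds. Suppose that each row $l$ in a set $G$ is $(u_l,\nu)$-good, with vector $y^l$ and $T(u_l)>0$. Let $z$ be a random vector with independent symmetric coordinates. Write
\[
z_G=\sum_{l\in G}\frac{z_l}{y^l_l}\,y^l-\sum_{l\in G}\frac{z_l}{y^l_l}\,(y^l-y^l_le_l).
\]
Bound the first sum by the triangle inequality, and the second by \eqref{eq:clip} and orthogonality of the $z_l$. This gives
\begin{equation}\label{eq:good}
\E\|z_G\|_K\le\sum_{l\in G}\frac{\E|z_l|}{T(u_l)}+C\Big(\frac m\nu\sum_{l\in G}\frac{\E z_l^2}{T(u_l)^2}\Big)^{1/2}.
\end{equation}

\subsection{Absorption of spread combinations}
Call a finite sequence $\lambda$ \emph{admissible} if
\[
\|\lambda\|_1\le1,\qquad \|\lambda\|_2\le\theta,\qquad \|\lambda\|_\infty\le2\theta/\sqrt{\log(em)} .
\]

\begin{proposition}\label{prop:abs}
There is $R_0=R_0(\kappa)$ such that, with probability at least $1-m^{-11}$, the first half satisfies the conclusions of Lemma \ref{lem:net} and has the following property. There are levels $M_l\in(0,\infty]$ with $\sum_l\Pro(|\xi|>M_l)\le1/4$ such that
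\[
\E\Big\|\sum_i\lambda_i\widehat X_i\Big\|_K\le R_0\qquad\text{for all admissible }\lambda .
\]
Here $K$ is fixed, and the $\widehat X_i$ are independent copies of $\widehat X=(\xi_l\one_{\{|\xi_l|\le M_l\}})_{l\le m}$.
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:net} once and Lemma \ref{lem:rows} at most $m+1$ times, with deterministic parameters. This accounts for the probability. Whatever the levels, $z=\sum_i\lambda_i\widehat X_i$ has independent symmetric coordinates with $\E z_l^2\le\theta^2$.

\medskip\noindent\emph{Step 1: rows with very large entries.}
Let $k$ be the largest index with $\tau_k<k\theta/200$, or $k=0$ if there is none. For each $h>k$ apply Lemma \ref{lem:rows} with $u=\ell_h/n$, $\nu=1$ and $j=\lceil h^3/m^2\rceil$. Its hypotheses hold for large $C_1$, since $j\le h$ and $\ell_j\le3\ell_h$. So fewer than $h^3/m^2$ rows fail to be $(\ell_h/n,1)$-good.

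Let $B$ be the set of rows that are good for no $h>k$. Then $|B|\le k$. Indeed, this is trivial for $k=m$, and otherwise $|B|<(k+1)^3/m^2\le k+1$. For $l\notin B$, let $h(l)$ be the largest $h>k$ for which $l$ is good, and put $M_l=\infty$. For every $h$, at most $(h+1)^3/m^2$ of these rows have $h(l)\le h$. Summing over dyadic ranges of $h$ gives $\sum_{l\notin B}h(l)^{-2}\le C/m$, and hence $\sum_{l\notin B}h(l)^{-1}\le C$. Since $\tau_{h(l)}\ge h(l)\theta/200$, inequality \eqref{eq:good} yields $\E\|z_{B^c}\|_K\le C$.

It remains to treat $z_B$, and we may assume $k\ge1$.

\medskip\noindent\emph{Step 2: a Cram\'er bound.}
Put
\[
\eta=p/k,\qquad t_0=2\eta/\theta,\qquad u=e^{-p/100}/k,\qquad M=T(u)\le\tau_k,
\]
and let $\varphi(t)=\E\cosh(t[\xi]_M)-1$.

We first show that $\varphi(t_0)\ge\eta/2$. If $\E\cosh(t_0[\xi]_{\tau_k})\le1+\eta$, then the inequality $|y|^p\le(p/(et_0))^pe^{t_0|y|}$ gives $\|S_k\|_{L_p}\le2^{1/p}p/t_0<k\theta$. This contradicts the definition of $s$. Moreover $t_0\tau_k<p/100$. So lowering the clipping level from $\tau_k$ to $M$ changes this expectation by at most $ue^{p/100}=1/k\le\eta/2$, and the claim follows.

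Let $\Lambda=\log(1+\varphi)$ and $\Lambda^*(y)=\sup_t(ty-\Lambda(t))$. Let $w\in K^\circ$. By \eqref{eq:net}, at most $4\alpha/u=4ke^{-0.49p}$ indices have $|w_l|M>1$. For the other indices $|[w_l\xi]_1|\ge|w_l[\xi]_M|$, so the sum of $\Lambda(pw_l/16)$ over them is at most $p$. Use Young's inequality on these indices and $\|w\|_2\le C$ on the exceptional ones. For every $v$ we get
\begin{equation}\label{eq:young}
\|v\|_K\le16+\frac{16}p\sum_l\Lambda^*(v_l)+C\big\lfloor4ke^{-0.49p}\big\rfloor^{1/2}\|v\|_\infty .
\end{equation}

Define $t_1>0$ by $\varphi(t_1)=1$, and put $\beta=1/(2t_1)$. Then $\Lambda\ge\varphi/2$ on $[0,t_1]$, and $\Lambda(t)\ge\beta t$ for $t\ge t_1$ by convexity. Since $\varphi(t)/t^2$ increases, $\varphi(t)\ge\eta t^2/(2t_0^2)$ for $t\ge t_0$. It follows that $\Lambda^*(y)\le t_0|y|+t_0^2y^2/\eta$ for $|y|\le\beta$. Therefore
\begin{equation}\label{eq:core}
\E\,\Lambda^*(z_l)\one_{\{|z_l|\le\beta\}}\le6\eta .
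\end{equation}

More can be said when $\theta^2>8\eta$, that is, when $t_0^2<\eta/2$. In that case $t_0M>1$, as otherwise $\varphi(t_0)\le t_0^2<\eta/2$. Also, the terms of order at least four in the power series of $\varphi(t_0)$ sum to at least $\eta/4$. So $\varphi(t)\ge\frac\eta4(t/t_0)^4$ for $t\ge t_0$. Thus
\begin{equation}\label{eq:nong}
\theta^2>8\eta\quad\Longrightarrow\quad M>\frac{k\theta}{2p}\quad\text{and}\quad\beta\ge\frac{\theta}{6\eta^{3/4}} .
\end{equation}

\medskip\noindent\emph{Step 3: three cases.}

\smallskip\noindent\emph{Case 1: $k\le e^{p/3}$.}
Put $M_l=M$ on $B$, which is allowed since $ku\le1/4$. The last term in \eqref{eq:young} vanishes. So it suffices to show that $\E\Lambda^*(z_l)\le C\eta$ for $l\in B$.

By convexity, $\log\E e^{tz_l}\le\sum_i\Lambda(\lambda_it)\le\Lambda(t)$. Chernoff's bound then gives $\Pro(\Lambda^*(z_l)>y)\le2e^{-y}$. By H\"older's inequality and \eqref{eq:core},
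\[
\E\Lambda^*(z_l)\le6\eta+C\,\Pro(|z_l|>\beta)^{3/4}.
\]
This settles the case $\eta\ge1$, so let $\eta<1$. If $\theta^2>8\eta$, then \eqref{eq:nong} and Chebyshev's inequality give $\Pro(|z_l|>\beta)\le36\eta^{3/2}$, which suffices. If $\theta^2\le8\eta$, note that $\varphi(t_1)=1$ implies $\E(t_1[\xi]_M)^2\le2$ and $\E(t_1[\xi]_M)^4\le24$. Hence $\E(t_1z_l)^4\le36\theta^4$ and $\Pro(|z_l|>\beta)\le C\eta^2$, which also suffices.

\smallskip\noindent\emph{Case 2: $k>e^{p/3}$ and $\theta^2\le8\eta$.}
Put $M_l=2\sqrt k$ on $B$, which is allowed by Chebyshev's inequality. For $l\in B$, the summands of $z_l$ are bounded by
\[
4\theta\sqrt{k/\log(em)}\le4\sqrt{8p/\log(em)}<20 .
\]
With $\mu=(\log k)/40$ we get $\E e^{\mu z_l}\le\exp(\theta^2\mu^2e^{20\mu})\le C$, because $\theta^2\le24(\log k)/k$. Thus $\E\|z_B\|_\infty\le\mu^{-1}\log(Ck)\le C$. Also $\E\|z_B\|_2\le\theta\sqrt k\le\sqrt{8p}$. Now apply \eqref{eq:clip}.

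\smallskip\noindent\emph{Case 3: $k>e^{p/3}$ and $\theta^2>8\eta$.}
Put $M_l=\infty$ on $B$. From \eqref{eq:nong} and $M\le u^{-1/2}$ we obtain $\theta\sqrt k\le2pe^{p/200}$ and $p\theta\le\beta$. Write $z_B=z'+z''$, where $z'$ keeps the coordinates of modulus at most $p\theta$. By \eqref{eq:young} and \eqref{eq:core},
\[
\E\|z'\|_K\le16+96+Ce^{-0.245p}\,p\,\theta\sqrt k\le C .
\]

For $z''$, apply Lemma \ref{lem:rows} with the present $u$, with $\nu=\lceil p^2m/k\rceil$, and with $j=\lceil s\rceil\le k$. This is allowed, since $N_1u/\nu\ge e^{0.99p}/(2p^2)$, while $\ell_j\le Cp$ by Lemma \ref{lem:basic}(i). At most $s$ rows are not good. By \eqref{eq:clip}, they contribute at most $C\theta\sqrt s=C$ to $\E\|z''\|_K$. Since $\E|z_l''|\le\theta/p$, inequalities \eqref{eq:good} and \eqref{eq:nong} bound the contribution of the good rows in $B$ by
\[
\frac{k\theta}{pM}+C\Big(\frac{mk\theta^2}{\nu M^2}\Big)^{1/2}\le2+2C .\qedhere
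\]
\end{proof}

\subsection{Selection of columns with one large entry}
Fix a first half as in Proposition \ref{prop:abs}, and put $\Gamma=4R_0+2$.

\begin{proposition}\label{prop:sel}
With probability at least $1-m^{-11}$ over the second half, every $w$ with $\|A^*w\|_\infty\le1$ satisfies
\begin{equation}\label{eq:energy}
\sum_j\E\,(w_j^*Y_j)^2\one_{\{w_j^*|Y_j|>\Gamma\}}\le Cs/n .
\end{equation}
\end{proposition}
\begin{proof}
We describe the large entries by discrete data, and show that a greedy selection of columns succeeds for all such data at once. A vector $w$ violating \eqref{eq:energy} will then lead to a contradiction.

\medskip\noindent\emph{Step 1: schedules and patterns.}
Let $b_*=\lceil\log_4s\rceil$ and $m_1=m+6s$. A \emph{schedule} consists of integers $b_*\ge b_1>\dots>b_r\ge0$ and powers of two $\frac14\log(em)\le\nu_1<\dots<\nu_r\le m_1$, such that
\[
\mathcal E:=\sum_t4^{b_t}\nu_t\ge s .
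\]
It is determined by the two sets $\{b_t\}$ and $\{\nu_t\}$, so there are at most $Cm^2$ schedules. Its weight sequence $\lambda$ consists of $\nu_t$ copies of $2^{b_t}/\mathcal E$ for $t=1,\dots,r$, in this order. We have $\|\lambda\|_1\le1$ and $\nu_1\|\lambda\|_\infty^2\le\|\lambda\|_2^2=1/\mathcal E$. So $\lambda$ is admissible.

A \emph{pattern} for this schedule is a sequence $g^1,\dots,g^r\in\mathbb Z^m$ with the following properties. With $g^0=0$, $d_t=\|g^t\|_1$ and $k_t=|\operatorname{supp}g^t|$,
\[
|g^t_l|\ge|g^{t-1}_l|\ \text{ for all }l,\qquad d_t\ge2d_{t-1},\qquad \nu_t\le d_t\le n/4,\qquad k_t\ell_{k_t}\le2d_t .
\]
In particular $d_t\ge\frac12\log(em)$. For a given value $d_t=d$, the number of choices of $g^t$ is at most
\[
\sum_{k:\,k\ell_k\le2d}\binom mk2^k\binom{d-1}{k-1}\le e^{2d}3^d\le e^{4d}.
\]
Since $d_1+\dots+d_t\le2d_t$, there are at most $2^de^{8d}\le e^{9d}$ initial segments $(g^1,\dots,g^t)$, of any length, with $d_t=d$.

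\medskip\noindent\emph{Step 2: the selection rule.}
Fix a schedule and a pattern. A column $X$ of the second half belongs to \emph{class $t$}, with \emph{pivot} $j$, if
\[
|g_j^{t-1}|\le nU_j<|g_j^t|,\qquad\text{and}\qquad nU_l\ge|g^t_l|,\ \ |\xi_l|\le M_l\ \text{ for all }l\ne j .
\]
The pivot is unique, and the classes are disjoint. The conditions on $l\neq j$ hold with probability at least $1-d_t/n-1/4\ge1/2$. So class $t$ has probability at least $(d_t-d_{t-1})/(2n)\ge d_t/(4n)$.

For a column in class $t$, put $\sigma=\epsilon_j\sign(g^t_j)$ and $y=\sigma(X-\xi_je_j)$. Given the class, $y$ is symmetric. Given also the pivot, it is distributed as $\widehat X$ with its $j$-th coordinate set to zero, conditioned on an event of probability at least $1/2$. By Jensen's inequality, therefore,
\begin{equation}\label{eq:dom}
\E f(y)\le2\,\E f(\widehat X)\qquad\text{for every convex }f\ge0 .
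\end{equation}

Define $\Phi_i(z)=\E\|z+4\sum_{i'>i}\lambda_{i'}\widehat X_{i'}\|_K$, so that $\Phi_0(0)\le4R_0$. Start with $z=0$. In stage $t$, inspect the columns of class $t$ one by one until $\nu_t$ of them have been accepted. If $i-1$ columns have been accepted in total, accept the next one if
\[
\Phi_i(z+\lambda_iy)\le\Phi_{i-1}(z),
\]
and in that case replace $z$ by $z+\lambda_iy$. If all stages are completed, the accepted columns satisfy
\begin{equation}\label{eq:rem}
\Big\|\sum_i\lambda_iy_i\Big\|_K\le4R_0 .
\end{equation}

We claim that, given the class labels and the past, each inspected column is accepted with probability at least $1/4$. Let $G(y)=\Phi_i(z+\lambda_iy)$ and $f(y)=\frac12(G(y)+G(-y))-G(0)$. The function $f$ is convex, even and nonnegative, and $f(0)=0$. By \eqref{eq:dom},
\[
\Phi_{i-1}(z)=G(0)+\E f(4\widehat X)\ge G(0)+4\,\E f(\widehat X)\ge G(0)+2\,\E f(y).
\]
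The event $f(y)\le2\E f(y)$ is symmetric and has probability at least $1/2$. On it, at least one of $y$ and $-y$ would be accepted. This proves the claim.

The probability of reaching stage $t$ and not completing it is thus at most
\[
\Pro\big(\mathrm{Bin}(N_2,d_t/(16n))<d_t\big)\le e^{-C_1d_t/384}.
\]
This event depends only on the schedule and on $g^1,\dots,g^t$. For large $C_1$ we have
\[
Cm^2\sum_{d\ge\frac12\log(em)}e^{9d-C_1d/384}\le m^{-11}.
\]
So with probability at least $1-m^{-11}$, the selection is completed for every schedule and pattern. We work on this event.

\medskip\noindent\emph{Step 3: the pattern of a vector.}
Let $\|A^*w\|_\infty\le1$, so that $w\in K^\circ$. Fix an ordering of the coordinates by decreasing modulus. For an integer $b\ge0$, let $k(b)$ be the largest $j$ with $w_j^*\tau_j>\Gamma2^b$, or $0$ if there is none. On the first $k(b)$ coordinates in this ordering put
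\[
q^b_l=\sign(w_l)\big\lfloor n\,\Pro(|w_l\xi|>\Gamma2^b)\big\rfloor,
\]
and put $q^b_l=0$ elsewhere. Let $n_b=\|q^b\|_1$.

Each number being rounded exceeds $\ell_{k(b)}\ge1$, so rounding loses at most a factor $2$. Hence $k(b)\ell_{k(b)}\le2n_b$ whenever $k(b)\ge1$. The numbers $|q^b_l|$ are nonincreasing in $b$, and $n_b\le4\alpha n\le n/4$ by \eqref{eq:net}. Since $w_j^*|Y_j|\le\Gamma2^b$ for $j>k(b)$, the left side of \eqref{eq:energy} is at most $8\Gamma^2n^{-1}\sum_b4^bn_b$. We show that
\begin{equation}\label{eq:goal}
\sum_b4^bn_b\le6s .
\end{equation}

We may assume $n_0>0$. Put $\bar n_b=\min\{n_b,m_1\}$. Let $b_1$ be the largest $b\le b_*$ with $n_b>0$. As long as possible, let $b_{t+1}$ be the largest $b<b_t$ with $\bar n_b\ge2\bar n_{b_t}$. Let $\nu_t$ be the largest power of two not exceeding $\bar n_{b_t}$, and put $\mathcal E=\sum_t4^{b_t}\nu_t$. For $b_{t+1}<b\le b_t$, and for all $b\le b_t$ when $t$ is the last index, we have $\bar n_b<4\nu_t$. Therefore
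\begin{equation}\label{eq:levels}
\sum_{b\le b_*}4^b\bar n_b\le\tfrac{16}3\,\mathcal E .
\end{equation}

Suppose that $\mathcal E\ge s$. Then $(b_t,\nu_t)$ is a schedule, and $g^t=q^{b_t}$ is a pattern for it. A column accepted in stage $t$ has $U_j<\Pro(|w_j\xi|>\Gamma2^{b_t})$ at its pivot. So it satisfies
\[
\sigma\ip{X,w}=|w_j\xi_j|+\ip{y,w}>\Gamma2^{b_t}+\ip{y,w}.
\]
Summing with the weights $\lambda_i$ and using \eqref{eq:rem}, we get
\[
1\ge\|\lambda\|_1\|A^*w\|_\infty\ge\Gamma\sum_t\frac{4^{b_t}\nu_t}{\mathcal E}-4R_0=2,
\]
a contradiction. Hence $\mathcal E<s$. As $4^{b_*}\ge s$, it follows that $n_b=0$ for $b\ge b_*$. By \eqref{eq:levels}, $\bar n_b<m_1$ for all $b$, so $\bar n_b=n_b$. Now \eqref{eq:levels} gives \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}\label{sec:a}
The events of Propositions \ref{prop:abs} and \ref{prop:sel} hold together with probability at least $1-m^{-10}$. Let $\|A^*w\|_\infty\le1$. Write $\ip{Y,w^*}=V'+V''$, where $V'$ collects the summands of modulus at most $\Gamma$. By \eqref{eq:energy}, $\E(V'')^2\le Cs/n$.

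The $j$-th summand of $V'$ has modulus at most $\Gamma|[w_j^*\xi_j]_1|$. So \eqref{eq:net} gives $\E e^{pV'/(16\Gamma)}\le e^p$. By Lemma \ref{lem:basic}(i), it follows that
\[
\E(|V'|-64\Gamma)_+^2\le Ce^{-3p}\le Cs/n .
\]
Taking $t=64\Gamma$ in the definition of $H$, we obtain $H(w^*)\le D$. Consequently $\ip{v,w}\le\tn{v}\,H(w^*)\le D\tn{v}$ for all $v$. The vectors $w$ under consideration form the polar of $AB_1^N$. Hence $v\in D\tn{v}\,AB_1^N$, as required.\qed

\subsection{Application of the small-ball method}

\begin{lemma}\label{lem:nsp}
Let $N\le n/200$, and let $I$ be a fixed set of at least $m/2$ rows. There is $R=R(\kappa)\ge1$ such that, with probability at least $1-\frac1{10}e^{-cs}$,
\[
\|\lambda\|_2\le R\theta\big(\|\lambda\|_1+\tn{(A\lambda)_I}_{n'}\big)\qquad\text{for all }\lambda\in\R^N\text{ and }C_0m\le n'\le n .
\]
\end{lemma}
\begin{proof}
If $s$ is bounded by a constant, this follows from $\|\lambda\|_2\le\|\lambda\|_1$ once $R$ is large. So let $s$ be large; it then suffices to bound the failure probability by $2e^{-cs}$. Choose $k$ with $\|S_k\|_{L_p}=k\theta$. By Lemma \ref{lem:basic}(i), $k\ge cs$.

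A given row has $U\ge\ell_k/n$ in all its entries with probability at least $e^{-2N\ell_k/n}\ge k/(em)$. Except with probability $e^{-k/48}$, the set $I$ contains $k'=\lceil k/12\rceil$ such rows. Condition on which rows have this property, and let $\rho_1,\dots,\rho_{k'}$ be the first $k'$ of them, with index set $J$. Their entries are i.i.d.\ and symmetric. They have variance at most $1$ and first absolute moment at least $\kappa/2$, and their moduli are stochastically dominated by $|[\xi]_{\tau_k}|$.

For a constant $R'\ge1$ let $W=\{\lambda:\|\lambda\|_1\le1,\ \|\lambda\|_2=R'\theta\}$ and $\psi(y)=\min\{|y|,R'\theta\}$. The Khintchine and Paley--Zygmund inequalities give $\E\psi(\ip{\rho_j,\lambda})\ge c'R'\theta$ on $W$, with $c'=c'(\kappa)$. By symmetrization, contraction and Lemma \ref{lem:basic}(ii),
\[
\E\sup_{\lambda\in W}\frac1{k'}\sum_j\big(\E\psi(\ip{\rho_j,\lambda})-\psi(\ip{\rho_j,\lambda})\big)
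\le\frac4{k'}\,\E\sup_{\lambda\in W}\Big\langle\sum_j\rho_j,\lambda\Big\rangle
\le\frac{C\sqrt{R'}\,\|S_k\|_{L_p}}{k'} .
\]
The right side is at most $c'R'\theta/4$ when $R'$ is large. Changing one row changes the supremum on the left by at most $R'\theta/k'$. By the bounded differences inequality, with probability at least $1-e^{-ck}$,
\[
\frac1{k'}\|(A\lambda)_J\|_1\ge\frac{c'}2\|\lambda\|_2\qquad\text{on }W.
\]
By scaling, this holds whenever $\|\lambda\|_2\ge R'\theta\|\lambda\|_1$.

Finally, Lemma \ref{lem:basic}(ii) for $n'$ and contraction give $H_{n'}(e_1+\dots+e_{k'})\le C\|S_k\|_{L_p}=Ck\theta$. Hence $\frac1{k'}\|(A\lambda)_J\|_1\le C\theta\tn{(A\lambda)_I}_{n'}$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}
Let $m'=\lfloor m/4\rfloor$. Fix $v$ and $w$ supported on $\{1,\dots,m'\}$, with $\|v\|\le1$. We first show that
\begin{equation}\label{eq:block}
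\ip{v,w}\le10R\,H(w).
\end{equation}

Extend the first $\lfloor m/2\rfloor$ rows of $A$ to an infinite i.i.d.\ sequence, and scan it in order. For $j=1,\dots,m'$, let $\rho_j$ be the next row that has $U\ge\ell_j/n$ in all its entries. The expected number of skipped rows is at most
\[
\sum_{j\le m}\big((em/j)^{1/100}-1\big)\le m\big(e^{1/100}/0.99-1\big)<m/40 .
\]
So with probability at least $0.9$, at most $m'$ rows are skipped. In that case all $\rho_j$ are among the first $\lfloor m/2\rfloor$ rows of $A$.

The rows $\rho_j$ are independent. The entries of $\rho_j$ are i.i.d.\ and symmetric, with moduli stochastically dominated by $|Y_j|$. By Lemma \ref{lem:basic}(ii), contraction and Markov's inequality, with probability at least $0.9$,
\begin{equation}\label{eq:sup}
\sup_{\|\lambda\|_1\le1,\ \|\lambda\|_2\le R\theta}\ \sum_jw_j\ip{\rho_j,\lambda}\le10R\,H(w).
\end{equation}
Also, with probability at least $0.9$, the conclusion of Lemma \ref{lem:nsp} holds for the set $I$ of the last $\lceil m/2\rceil$ rows.

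The quotient property has probability at least $1/2$, so some realization satisfies it along with these three events. Let $\tilde v$ have the entry $v_j$ in the position of the row $\rho_j$, and zeros elsewhere. As the norm is symmetric, $\|\tilde v\|\le1$. So $\tilde v=A\lambda$ with $\|\lambda\|_1\le1$. Since $\tilde v_I=0$, Lemma \ref{lem:nsp} gives $\|\lambda\|_2\le R\theta$. Now \eqref{eq:sup} is applicable and gives \eqref{eq:block}.

For general $v$ and $w$ with $\|v\|\le1$, split the coordinates into at most seven intervals of length at most $m'$. Restrict both vectors to one interval and shift it to the front. This does not increase $\|v\|$, since the norm is symmetric. It does not increase $H(w)$ either, by contraction and because the $\tau_j$ are nondecreasing. Hence $\ip{v,w}\le70R\,H(w)$. The same holds for every permutation of $v$, so $\tn{v}\le70R$.\qed

\subsection{Proof of Theorem \ref{thm:cs}}
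We work on the event of Theorem \ref{thm:main}(a) for $n_-$, and on that of Lemma \ref{lem:nsp} for $n_+$ and the set of all rows. Let $r\le s/(16R^2)$. For $\lambda\in\ker A$ and $|S|\le r$ we then have $\|\lambda_S\|_1\le\sqrt r\|\lambda\|_2\le\frac14\|\lambda\|_1$.

The rest follows the argument of \cite{Woj}. Choose $x'$ with $Ax'=Ax+v$ and $\|x'-x\|_1\le D\tn{v}_{n_-}$. Put $\hat x=\Delta_1(Ax')$ and $\lambda=x'-\hat x\in\ker A$. Let $S$ index the $r$ largest coordinates of $x'$. From $\|\hat x\|_1\le\|x'\|_1$ we get $\|\lambda_{S^c}\|_1\le\|\lambda_S\|_1+2\sigma_r(x')_1$. Thus $\|\lambda\|_1\le4\sigma_r(x')_1$, and
\[
\|x-\hat x\|_1\le4\sigma_r(x)_1+5D\tn{v}_{n_-}.
\]
The $\ell_2$-bound follows by applying Lemma \ref{lem:nsp} to $x-\hat x$, since $A(x-\hat x)=-v$.\qed

\subsection{Proof of Remark \ref{rem:scope}.1 and Example \ref{ex}}\label{sec:ex}
One of the summands of $S_k$ has modulus $\tau_k$ with probability at least $k/(2n)$. So L\'evy's inequality gives
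\begin{equation}\label{eq:max}
\|S_k\|_{L_p}\ge c\,\tau_k(k/n)^{1/p}.
\end{equation}

\emph{Remark \ref{rem:scope}.1.} It suffices to show that $H_{2n}\le C(\kappa,L)H_n$ in a form that also covers intermediate values of $n$. Passing from $n$ to $\tilde n\in[n,2n]$ increases the clipping levels by a factor at most $L$. By contraction, we therefore only need $s_{\tilde n}\ge c(\kappa,L)s_n$. We may assume $s_n=k^2/\|S_k\|_{L_p}^2$. Then $k\ge cne^{-3p}$ by Lemma \ref{lem:basic}(i), so $\tau_k\le C\|S_k\|_{L_p}$ by \eqref{eq:max}. Inequality \eqref{eq:HJ} with $t=e\|S_k\|_{L_p}$ gives $\|S_k\|_{L_{2p}}\le C\|S_k\|_{L_p}$. One more application of contraction gives $s_{\tilde n}\ge cL^{-2}s_n$.

\emph{Example \ref{ex}(i).} By Bernstein's inequality, the summands of $S_m$ of modulus at most $n^{1/q}/p$ contribute at most $C(\sqrt{pm}+n^{1/q})$ to $\|S_m\|_{L_p}$. The number of remaining summands is binomial with mean at most $Cp^qe^{-p}$, so its $L_p$-norm is bounded. Each of them is at most $\tau_m\le Cn^{1/q}$ in modulus. Hence $\|S_m\|_{L_p}\le C(\sqrt{pm}+n^{1/q})$, which gives \eqref{eq:sq}.

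\emph{Example \ref{ex}(ii).} Here $T(u)$ has order $u^{-1/q}$ for $u\le1/2$. Comparison with a Rademacher sum gives $\|S_k\|_{L_p}\ge c\sqrt{k\min\{p,k\}}$. By \eqref{eq:max},
\[
k/\|S_k\|_{L_p}\le Ck(m/k)^{1/p}\ell_k^{1/q}n^{-1/q}\le Cmn^{-1/q}.
\]
These two bounds show that \eqref{eq:sq} is sharp.

For every distribution, the largest $t$ with $te_1\in\mathcal K_n$ is $\min_jH(e_j)=H(e_1)$. Considering separately $t\le y/2$ and $t>y/2$ in the definition of $H$, we find
\begin{equation}\label{eq:e1}
H(e_1)\ge\frac y2\min\Big\{1,\sqrt{n\,\Pro(|\xi|\ge y)/s}\Big\}\qquad\text{for }0<y\le\tau_1 .
\end{equation}
Take $y=\min\{\tau_1,(n/s)^{1/q}\}$. Then \eqref{eq:e1} gives $H(e_1)\ge cy$, and the choice $t=y$ in the definition gives $H(e_1)\le Cy$. Since $\tau_1$ has order $(n/\log m)^{1/q}$, this is the stated formula. Finally, $te_1\in F_{m/n}$ forces $t\le T(m/n)$.

\emph{Example \ref{ex}(iii).} We have $T(m/N)\le1$, so $F_{m/N}\subset B_\infty^m$. For $n=n_-$, the level $\tau_1$ is the larger value of $|\xi|$. Then \eqref{eq:e1} and $s\le Cm$ give $H(e_1)\ge cm^{1/4}$. So $AB_1^N\supset cm^{1/4}B_1^m$ with high probability. Every vector in $\sqrt p\,B_2^m$ is the sum of a vector in $B_\infty^m\cap\sqrt p\,B_2^m$ and a vector in $pB_1^m$. As $p$ has order $\log m$, the claim follows from \eqref{eq:clip}.\qed

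\end{document}
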